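\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\calh}{\mathcal H}
\newcommand{\cale}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{Asymptotic expansion and exact rate of convergence\\ in the Breuer--Major theorem under long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider sums of a function of a stationary Gaussian sequence in the regime where the sequence may have long memory but the limit is normal. Under a nondegeneracy condition on the spectral density, we expand their distribution for every Hermite rank $d\ge2$, with no smoothness of the function. For covariances with power decay, such as that of fractional Gaussian noise, we obtain an explicit exponent for the rate of convergence. Whenever this exponent is below $1/2$ the rate is shown to be exact, apart from one degenerate case with odd $d\ge7$. Besides $d$, it involves the rank of the even part of the function and the order to which the asymptotic variance is insensitive to a shift. The proof compares the sum with a mixed normal variable and estimates all functionals in its expansion by means of weighted graphs.
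\end{abstract}

{\bf Keywords:} Breuer--Major theorem, long memory, fractional Gaussian noise, asymptotic expansion, Malliavin calculus, weighted graph, exponent

\tableofcontents

\section{Introduction}

Let $X=(X_k)_{k\in\bbZ}$ be a centered stationary Gaussian sequence with covariance $\rho$, $\rho(0)=1$. Let $f=\sum_{q\ge d}c_qH_q$, $c_d\ne0$, be a function of Hermite rank $d$. The objects of this paper are
\[
S_n=n^{-1/2}\sum_{k=1}^nf(X_k),\qquad \sigma_n^2=\Var S_n,\qquad Z_n=S_n/\sigma_n .
\]
Breuer and Major \cite{BM} proved that $S_n$ is asymptotically normal if $\sum_k|\rho(k)|^d<\infty$. For $d\ge2$ this condition allows long memory. For example, it holds for the increments of a fractional Brownian motion (fBm) with $1/2<H<1-1/(2d)$. In this range the normal approximation can be much worse than for independent summands, and we ask for its exact order.

The answer is known when $f$ is a Hermite polynomial. By Bierm\'e, Bonami, Nourdin and Peccati \cite{BBNP} and Nourdin and Peccati \cite{NP15}, the total variation distance is then comparable to the larger of the absolute third and fourth cumulants. Nualart and Zhou \cite{NZ} asked how far this extends beyond a fixed chaos, and to the Breuer--Major theorem in particular. For $d=2$ and $f\in\mathbb D^{6,8}$ they obtained the upper bound known for $H_2$. For $d\ge3$ they used only the first-order Malliavin--Stein estimate, which is not sharp in general even for $H_d$, and left the finer estimate aside because of the complexity of the computations.

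The smoothness required in \cite{NZ} was reduced in \cite{KN,NPY,NNP}, and \cite{ADP} proved convergence in total variation, without a rate, for $f\in\mathbb D^{1,2}$. For nonsmooth $f$, upper bounds follow from truncating the Hermite series \cite{NPP,BS}. Recently, Edgeworth expansions were established on one chaos \cite{MPS} and on finite sums of chaoses \cite{Man}. The latter covers polynomial $f$, with the moments $E[H_j(Z_n)]$ as coefficients. To our knowledge, the exact rate for a general function of rank $d\ge3$ has remained open, even for smooth $f$ and fractional Gaussian noise.

Our starting point is the treatment of a different problem by Yamagishi \cite{Yam}, the expansion of weighted power variations of an SDE driven by fBm around their mixed normal limit. There, the integration by parts scheme of \cite{NY} produces a large family of sums of multiple integrals. Each is encoded by a weighted graph, and its order is read from an exponent of the graph; see also \cite{YY}. We use the same strategy, with two changes. First, the exponent of \cite{Yam} rests on the summable covariance of second order differences, so new graph estimates are needed under long memory. Second, $S_n$ need not be Malliavin differentiable. We therefore condition on a small part of $X$ which carries all its memory, and replace $S_n$ by a mixed normal variable with smooth conditional mean and variance. The fluctuation of this conditional variance is one of the terms that determine the rate.

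\subsection{Main results and high-level plan}

Let $N$ be a standard normal variable, independent of everything else, and let $\phi$ be its density. Spectral densities are taken with respect to the uniform probability on the circle.

\begin{ass}\label{ass:1}
(i) $d\ge2$, $E|f(N)|^3<\infty$ and $\sum_k|\rho(k)|^d<\infty$.

(ii) $X$ has a spectral density $s$ which is continuous outside a nonempty finite set $\Lambda$, and $s(\lambda)\ge c\operatorname{dist}(\lambda,\Lambda)^L$ for some $c>0$ and $L\ge0$.
\end{ass}

Since $\rho(k)\to0$, we have $\rho_*:=\sup_{k\ne0}|\rho(k)|<1$. For $j\ge1$ put
\[
A_j(k)=\frac1{j!}\,\partial_\mu^j\Cov\big(f(X_0+\mu),f(X_k+\mu)\big)\Big|_{\mu=0},
\qquad A_j=\sum_{k\in\bbZ}A_j(k).
\]
Expanding $f(\cdot+\mu)$ in Hermite polynomials gives, for $k\ne0$,
\begin{equation}\label{eq:A}
A_j(k)=\sum_{a+b=j}\sum_{r\ge1}\lambda_{a,b,r}\,\rho(k)^r,
\qquad \lambda_{a,b,r}=r!\binom{a+r}r\binom{b+r}r c_{a+r}c_{b+r}.
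\end{equation}
The coefficients grow at most polynomially in $r$ and vanish for $r<d-\lfloor j/2\rfloor$. Hence $A_j$ is well defined if $j<2d$ and $\rho\in\ell^{d-\lfloor j/2\rfloor}$. In particular $A_1$ is always defined. With $\kappa_p$ denoting the $p$-th cumulant, let
\[
K_n=\kappa_4\Big(n^{-1/2}\sum_{k=1}^nH_d(X_k)\Big),\qquad
m_n=\Var\Big(\frac1n\sum_{k=1}^nX_k\Big),\qquad
b_n=\frac1n\sum_{|k|<n}|\rho(k)|,
\]
and $r_n=|ES_n^3|+K_n+b_n$. Let $\cale$ be the set of indicators of half-lines, so that
\[
\Delta_n=\sup_{g\in\cale}|Eg(Z_n)-Eg(N)|
\]
is the Kolmogorov distance. The first result needs no rate of decay of $\rho$.

\begin{theorem}\label{thm:1}
Under Assumption \ref{ass:1}, $r_n\to0$ and
\[
\sup_{g\in\cale}\Big|Eg(Z_n)-\int g(z)p_n(z)\,dz\Big|=o(r_n)+O(n^{-1/2}),
\]
where
\[
p_n(z)=\phi(z)\Big\{1+\frac{ES_n^3}{6\sigma_n^3}H_3(z)
+\frac{c_d^4K_n+3A_1^2m_n}{24\sigma_n^4}H_4(z)\Big\}.
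\]
If $\rho\ge0$ and $A_1\ne0$, then $\Delta_n+n^{-1/2}\asymp r_n+n^{-1/2}$.
\end{theorem}

For covariances with power decay we can also treat the functions for which $A_1$, and possibly further $A_j$, vanish. Write $\jb k=1+|k|$.

\begin{ass}\label{ass:2}
For some $\alpha\in(1/d,1)$, $\rho(k)\asymp\jb k^{-\alpha}$ and $|\rho(k+1)-\rho(k)|\lesssim\jb k^{-\alpha-1}$.
\end{ass}

Put $\beta=\alpha d-1>0$. With $\min\emptyset=\infty$, we introduce two further ranks,
\[
d'=\min\{q\text{ even}:c_q\ne0\},\qquad
\nu=\min\{j\ge1:\ j\alpha<2\beta,\ A_j\ne0\}.
\]
The condition $j\alpha<2\beta$ ensures that $A_j$ is defined. Set
\[
\gamma_3=\alpha\Big(d+\frac{d'}2\Big)-\frac32,\qquad
\gamma=\min\Big\{\frac12,\ \gamma_3,\ 2\beta,\ \nu\alpha\Big\}.
\]

\begin{theorem}\label{thm:2}
Under Assumptions \ref{ass:1} and \ref{ass:2}, $\Delta_n\lesssim n^{-\gamma}(\log n)^C$ for some $C$. If $\gamma<1/2$, then
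\[
\Delta_n\asymp n^{-\gamma},
\]
except possibly when $\gamma=2\beta\ge2\alpha$.
\end{theorem}

\begin{theorem}\label{thm:3}
Suppose in addition to Assumption \ref{ass:1} that $\inf s>0$, and let $N_1,N_2,\dots$ be independent copies of $N$. If the law of $f(N_1)+\dots+f(N_j)$ is not singular for some $j$, then Theorems \ref{thm:1} and \ref{thm:2} hold in total variation, that is, with $\cale$ the set of all Borel indicators. Otherwise the total variation distance between $Z_n$ and $N$ equals $1$ for every $n$.
\end{theorem}

\begin{remark}\rm
(i) Fractional Gaussian noise with $1/2<H<1-1/(2d)$ satisfies all the conditions on $X$, with $\alpha=2-2H$ and $\inf s>0$.

(ii) The leading Hermite term does not determine the rate. For $H=4/5$ the rate is $n^{-1/2}$ for $f=H_4$, by \cite{BBNP,NP15}, but it is exactly $n^{-2/5}$ for $f=H_4+H_5$, which has $\nu=1$.

(iii) The case excluded in Theorem \ref{thm:2} can occur only if $d$ is odd, $d\ge7$ and $A_1=0$. In that case, and when $\gamma=1/2$, the theorem asserts only the upper bound.
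\end{remark}

The proof runs as follows. Section \ref{sec:pre} splits $X$ into a finitely dependent sequence and an independent sequence $Y$ of small variance, and proves two estimates for graphs. In Section \ref{sec:stoch} we replace $S_n$ by the mixed normal variable with the same conditional mean and variance given $Y$. Since $Y$ is small, their chaos expansions converge fast enough to absorb all combinatorial factors. Section \ref{sec:dec} uses this to expand the distribution to any order in terms of cumulants. Section \ref{sec:cum} separates the leading graphs in these cumulants from the negligible ones, and Section \ref{sec:proof} concludes. Three lemmas are proved in Section \ref{sec:tech}.

\subsection{Notations}
\begin{itemize}
\item $[n]=\{1,\dots,n\}$, $H_q$ is the monic Hermite polynomial, and $\|\cdot\|_p$ is the $L^p$-norm.
\item $x_n\lesssim y_n$ means $x_n\le Cy_n$ for large $n$, and $\asymp$ means that this holds in both directions. Constants may depend on $f$, $\rho$ and the parameters $J,P,\ep$ fixed below. They do not depend on $n$ or on the orders of the tensors involved.
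\item $\hat O(x_n)$ means $O(x_n(\log n)^C)$ for some $C$.
\item $b_n'=n^{-1}\sum_{|k|<n}\rho(k)^2$ and $\eta=\eta_n=(n^{-1/2}+K_n+b_n)^{1/4}$. We have $K_n\to0$ by the Breuer--Major theorem and hypercontractivity. Since $\rho(k)\to0$, it follows that $\eta\to0$ and $b'_n=o(\eta^4)$.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Wiener chaos and integration by parts}

The facts in this subsection can be found in \cite{NP12,PT}. Let $W$ be an isonormal process on a real Hilbert space $\calh$, and let $I_q(h)$ be the multiple integral of the symmetrization of $h\in\calh^{\otimes q}$. For $p\ge2$ we have $\|I_q(h)\|_p\le(p-1)^{q/2}\sqrt{q!}\,\|h\|$. For symmetric kernels,
\begin{equation}\label{eq:prod}
I_p(h)I_q(h')=\sum_{r=0}^{p\wedge q}r!\binom pr\binom qr I_{p+q-2r}(h\otimes_rh').
\end{equation}
The coefficients satisfy
\begin{equation}\label{eq:coef}
r!\binom pr\binom qr\sqrt{\frac{(p+q-2r)!}{p!\,q!}}
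=\Big\{\binom pr\binom qr\binom{p+q-2r}{p-r}\Big\}^{1/2}\le2^{p+q-r}.
\end{equation}

Let $\Gamma(A,F)=\langle-DL^{-1}A,DF\rangle$, where $D$ is the Malliavin derivative and $L$ is the Ornstein--Uhlenbeck generator. The variable $\Gamma(I_p(h),I_q(h'))$ is given by the right side of \eqref{eq:prod} with the $r$-th term multiplied by $r/p$. Write $\Gamma A=\Gamma(A,F)$. As in \cite{NP10,BBNP}, iterating $\Cov(A,\varphi(F))=E[\Gamma A\,\varphi'(F)]$ gives, for sufficiently regular variables,
\begin{equation}\label{eq:ibp}
E[A\varphi(F)]=\sum_{j<J}E[\Gamma^jA]\,E\varphi^{(j)}(F)+E[\Gamma^JA\;\varphi^{(J)}(F)].
\end{equation}

For symmetric $h\in\calh^{\otimes q}$ and $1\le r<q$, let $|h|_r$ be the Schatten $4$-norm of $h$ as an operator $\calh^{\otimes r}\to\calh^{\otimes(q-r)}$. It dominates the operator norm. Moreover $|h|_r^2=\|h\otimes_rh\|$ and $\|h\otimes_rh'\|\le|h|_r|h'|_r$. By \cite[Lemma 5.2.4]{NP12},
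\begin{equation}\label{eq:k4}
\kappa_4(I_d(h))=\sum_{r=1}^{d-1}d!^2\binom dr^2\Big\{\|h\otimes_rh\|^2+\binom{2d-2r}{d-r}\|h\widetilde\otimes_rh\|^2\Big\}
\asymp\sum_{r=1}^{d-1}|h|_r^4 .
\end{equation}

\subsection{Splitting of the Gaussian sequence}

The next lemma is an elementary instance of a finite range decomposition; compare \cite{BGM}.

\begin{lemma}\label{lem:split}
For every $\ep>0$ there is an even trigonometric polynomial $s_U\not\equiv0$ with $0\le s_U\le s$ a.e.\ and $\int(s-s_U)\le\ep$. If $\inf s>0$, one can take $\inf s_U>0$.
\end{lemma}

\begin{proof}
We may assume that $\Lambda$ is symmetric. Let $s_0(\lambda)=c'\prod_{\mu\in\Lambda}(1-\cos(\lambda-\mu))^{\lceil L\rceil}$, with $L=0$ if $\inf s>0$. For small $c'>0$, the function $u=s/s_0$ is continuous and at least $1$ outside $\Lambda$. Cutting off $u-1$ near $\Lambda$ gives even continuous functions $u_j$ with $1\le u_j\le u$ and $u_j\to u$ a.e. Choose even trigonometric polynomials $P_j$ with $u_j-1/j\le P_j\le u_j$. By dominated convergence, $s_U=s_0P_j$ has the required properties for large $j$.
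\end{proof}

Given $\ep\le1/4$, we may therefore assume that $X=Y+U$, where $Y$ and $U$ are independent stationary Gaussian sequences with spectral densities $s-s_U$ and $s_U$. Denote their covariances by $\rho_Y$ and $\rho_U$. The sequence $U$ is $R$-dependent, where $R$ is the degree of $s_U$. Write $X_k=W(x_k)$ and $Y_k=W(y_k)$, and let $\Pi$ be the projection on the closed span of the $y_k$, so that $\Pi x_k=y_k$. Put
\[
e_k=\ep^{-1/2}y_k,\qquad\varrho(k)=\langle e_0,e_k\rangle .
\]
Then $|\varrho|\le1$, and $\varrho(k)=\rho(k)/\ep$ for $|k|>R$.

\subsection{Order estimates by weighted graphs}

We use tensors of \emph{weight one} and of \emph{weight two}, respectively
\[
h_q=n^{-1/2}\sum_{k\in[n]}e_k^{\otimes q}\quad(q\ge d),\qquad
t_{a,b,i}=n^{-1}\sum_{k:\ k,\,k+i\in[n]}e_k^{\otimes a}\otimes e_{k+i}^{\otimes b}\quad(a+b\ge1,\ i\in\bbZ).
\]
For $p+q>2r$ they are related by
\begin{equation}\label{eq:merge}
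h_p\otimes_rh_q=\sum_{i\in\bbZ}\varrho(i)^r\,t_{p-r,q-r,i}.
\end{equation}

A \emph{graph} $G$ has finitely many vertices, each carrying one of these tensors. The slots of the tensor are the \emph{legs} of the vertex. An \emph{edge} joins two legs at different vertices, and each leg belongs to at most one edge. The remaining $\ell(G)$ legs are \emph{free}, and $G$ is \emph{closed} if $\ell(G)=0$. Contracting along all edges gives the \emph{value} $[G]\in\calh^{\otimes\ell(G)}$, whose norm we call the norm of $G$. The weight of $G$ is the sum of the weights of its vertices.

If the vertices are divided into parts, and edges between parts are regarded as free legs, then the norm of $G$ is at most the product of the norms of the parts, by the Cauchy--Schwarz inequality. A \emph{core} is a vertex of weight two or a pair of adjacent vertices of weight one.

Fix an integer $r_0\le d$ with $\rho\in\ell^{r_0}$. For Theorem \ref{thm:1} we take $r_0=d$, and for Theorem \ref{thm:2} the least integer larger than $1/\alpha$. Two vertices are \emph{tightly joined} if there are at least $r_0$ edges between them.

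\subsubsection{General covariance}

\begin{lemma}\label{lem:basic}
The following estimates hold uniformly in the orders of the tensors and in $i$.
\begin{itemize}
\item[(i)] $\|h_q\|\lesssim1$ and $\|t_{a,b,i}\|^2\le n^{-1}\sum_{|k|<n}|\varrho(k)|^{a+b}$.
\item[(ii)] $|h_d|_r^4\lesssim K_n$, and $|h_q|_r^4\lesssim b_n'$ for $q>d$.
\item[(iii)] The graph formed by a vertex of weight one tightly joined to a vertex of weight two has norm $O(n^{-1/2})$.
\item[(iv)] A core with a free leg has norm $O(\eta^2)$. With at least two free legs its norm is $O((K_n+b_n')^{1/2})$, and it is $O((K_n+b'_n)^{1/4}b_n'^{1/4})$ unless the core consists of two copies of $h_d$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) follows by expanding the squared norms.

(ii) Let $h^X=n^{-1/2}\sum_{k\in[n]}x_k^{\otimes d}$. Since $h_d=\ep^{-d/2}\Pi^{\otimes d}h^X$ and projections do not increase Schatten norms, the first bound follows from \eqref{eq:k4}. For $q>d$, write $\varrho_{uv}=\varrho(k_u-k_v)$, $x=|\varrho_{12}\varrho_{34}|$ and $y=|\varrho_{23}\varrho_{41}|$. Then
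\[
|h_q|_r^4\le n^{-2}\sum_{k\in[n]^4}x^ry^{q-r}\le n^{-2}\sum_{k\in[n]^4}(x^dy+xy^d)
\le n^{-2}\sum_{k\in[n]^4}x^d(\varrho_{23}^2+\varrho_{41}^2)\lesssim b_n'.
\]

(iii) If $a'+b'\ge r_0$, H\"older's inequality gives $\sum_l|\varrho(l-k)|^{a'}|\varrho(l-k-i)|^{b'}\le\sum_l|\varrho(l)|^{r_0}$. By the triangle inequality the norm is $O(n^{-3/2}\cdot n)$.

(iv) For a vertex of weight two use (i). For $h_p\otimes_rh_q$ with $r<p\wedge q$ use (ii). If $r=p\wedge q$, then $r\ge d$, and we use \eqref{eq:merge} and (i).
\end{proof}

\begin{proposition}\label{prop:graph}
Let $G$ be a connected graph of weight $w\ge2$, other than a closed graph formed by two or three vertices of weight one. Then
\[
\|[G]\|\le C_w(\eta^w+n^{-1/2}).
\]
A closed connected graph formed by three vertices of weight one has value $O(\eta^2)$.
\end{proposition}

\begin{proof}
The last assertion follows from Lemma \ref{lem:basic} (i) and (iv). For the first, divide the vertices into the largest possible number of connected parts of weight at least two. It suffices to prove the bound for each part, with its own weight.

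No part contains two disjoint cores, since we could enlarge them, one adjacent vertex at a time, until they divided the part in two. Hence each part is one of the following:
\begin{itemize}
\item[(a)] a center of weight two with pairwise nonadjacent leaves of weight one, possibly none;
\item[(b)] a center of weight one with one or more pairwise nonadjacent leaves of weight one;
\item[(c)] three mutually adjacent vertices of weight one.
\end{itemize}
Call a leaf \emph{absorbed} if all its legs go to the center. By Lemma \ref{lem:basic} (ii), attaching $h_q$ to any tensor along some but not all of its legs multiplies the norm by $O(\eta)$.

In case (a), an absorbed leaf gives $O(n^{-1/2})$ by Lemma \ref{lem:basic} (iii). If there is none, the center contributes $\eta^2$ and each leaf contributes $\eta$.

In case (b), two absorbed leaves give $O(n^{-1/2})$: apply \eqref{eq:merge} to the center and the first, and Lemma \ref{lem:basic} (iii) to the second. Otherwise start with the core formed by the center and one leaf, choosing the absorbed leaf if there is one. This core has a free leg, because $G$ is connected and is not a closed pair. It contributes $\eta^2$, and every other leaf contributes $\eta$.

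In case (c), some vertex has a leg which is free in the part, because $G$ is connected and is not a closed triangle. The other two vertices contribute $\eta^2$, and this vertex contributes $\eta$.
\end{proof}

\subsubsection{The exponent for power decay}

Let $G$ be a closed graph with $p$ vertices, all of weight one. For a partition $\pi$ of the vertices, let $\partial\mathsf b$ be the number of edges leaving the block $\mathsf b$, and define
\[
\mathsf e(\pi)=\sum_{\mathsf b\in\pi}\Big(1-\frac{|\mathsf b|}2-\frac\alpha2\,\partial\mathsf b\Big),\qquad
\mathsf e(G)=\max_\pi\mathsf e(\pi).
\]
The following estimate is a one-dimensional form of classical power counting \cite{Wei}.

\begin{proposition}\label{prop:exp}
Under Assumption \ref{ass:2}, $[G]=\hat O(n^{\mathsf e(G)})$ for each fixed $G$. If $G$ has $\mathsf E$ edges and no tightly joined vertices, then
\begin{equation}\label{eq:light}
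[G]=\hat O(n^{p/2-\alpha\mathsf E}+n^{-1/2}),\qquad\text{and}\quad p/2-\alpha\mathsf E\le-p\beta/2 .
\end{equation}
If moreover all edge multiplicities are less than $1/\alpha$ and $p/2-\alpha\mathsf E>-1/2$, then $[G]=O(n^{p/2-\alpha\mathsf E})$. The same statements hold with $x_k$ in place of $e_k$.
\end{proposition}

\begin{proof}
With multiplicities $r_{uv}$, we have $|[G]|\le C_Gn^{-p/2}\sum_{k\in[n]^p}\prod_{u<v}\jb{k_u-k_v}^{-\alpha r_{uv}}$. Fix the order of the $k_u$, and suppose that their consecutive gaps $g_1,\dots,g_{p-1}$ satisfy $n^{t_i}\le\jb{g_i}<2n^{t_i}$, where $t_i\in[0,1]$ and $n^{t_i}$ is a power of two. There are at most $n^{1+\sum t_i}$ such points, and $\jb{k_u-k_v}\ge n^{t_i}$ for every gap $i$ between $u$ and $v$.

Let $\pi_t$ be the partition obtained by cutting at the gaps with $t_i>t$. The contribution of these points is at most a constant times $n^{\int_0^1\mathsf e(\pi_t)dt}$. There are $O((\log n)^{p-1})$ choices of $(t_i)$, which proves the first assertion. If the partition into singletons is the only maximizer, the integral is at most $\mathsf e(G)-c(1-\min t_i)$ with $c>0$. The sum over $(t_i)$ is then $O(n^{\mathsf e(G)})$.

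A singleton contributes at most $-\beta/2$ to $\mathsf e(\pi)$, a block of size two at most $0$, and a larger block at most $-1/2$. Splitting a block of size two with $r$ inner edges adds $1-\alpha r$ to $\mathsf e(\pi)$. The partition into singletons has exponent $p/2-\alpha\mathsf E$. The other assertions follow.
\end{proof}

For each $p$, only finitely many graphs occur in \eqref{eq:light}. In a connected graph with four vertices every block contributes a negative amount. By \eqref{eq:k4}, Assumption \ref{ass:2} therefore implies
\begin{equation}\label{eq:eta}
\eta_n=O(n^{-c})\quad\text{for some }c>0.
\end{equation}

\section{Asymptotic expansion}

Fix an integer $J\ge5$ and put $Q=J^2+3J$. Let $P$, depending only on $J$, exceed the number of factors and the order of the moments used below. We then take $\ep$ as small as Lemma \ref{lem:sum} requires, and keep it fixed.

\subsection{Stochastic expansion of $S_n$}\label{sec:stoch}

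Write $S_n=F_n+M_n$ with
\[
F_n=E[S_n|Y]=\sum_{q\ge d}c_q\ep^{q/2}I_q(h_q),
\]
and put $V_n=E[M_n^2|Y]$, $v_n=EV_n$ and $\bar V_n=V_n-v_n$. Every product of powers of $\rho_Y$ and $\rho_U$ is positive semidefinite. Therefore
\[
v_n=\sum_{q\ge d}\frac{q!c_q^2}n\sum_{k,l\in[n]}(\rho^q-\rho_Y^q)(k-l)
\ge\frac{d!c_d^2}n\sum_{k,l\in[n]}\rho_U(k-l)^d\longrightarrow d!c_d^2\,s_U^{*d}(0).
\]
The limit is positive because $d\ge2$ and $s_U>0$ a.e. Hence $v_n\asymp\sigma_n^2\asymp1$.

We compare $S_n$ with the mixed normal variable
\[
S_n^*=F_n+V_n^{1/2}N,
\]
which also has mean zero and variance $\sigma_n^2$. Write $\kappa_{p,n}=\kappa_p(S_n^*)$.

\begin{lemma}\label{lem:cond}
We have $\kappa_{3,n}=ES_n^3+O(n^{-1/2})$ and
\[
\sup_{g\in\cale}|Eg(S_n)-Eg(S_n^*)|\lesssim n^{-1/2}+\eta^J.
\]
In the nonsingular case of Theorem \ref{thm:3}, the supremum may be taken over all Borel indicators.
\end{lemma}

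\begin{lemma}\label{lem:V}
There are numbers $\omega_{a,b}(i)$, independent of $n$ and zero for $|i|>R$, such that
\[
\bar V_n=\sum_i\sum_{a+b\ge1}\omega_{a,b}(i)\,\ep^{(a+b)/2}I_{a+b}(t_{a,b,i}).
\]
They satisfy $\sum_{a+b=j}|\omega_{a,b}(i)|\lesssim C_0^j/\sqrt{j!}$, where $C_0\ge4$ depends only on $\rho_*$, and
\begin{equation}\label{eq:mass}
\sum_{a+b=j}\Big(\omega_{a,b}(i)+\sum_{r\ge1}\lambda_{a,b,r}\,\rho_Y(i)^r\Big)=A_j(i)\qquad(j\ge1,\ i\in\bbZ).
\end{equation}
\end{lemma}

Both lemmas are proved in Section \ref{sec:tech1}.

\subsection{Decomposition of functionals}\label{sec:dec}

From now on $\Gamma=\Gamma(\cdot,F_n)$, and an application of $\Gamma$ counts as one copy of $F_n$.

\begin{lemma}\label{lem:sum}
Let $\ep$ be small enough, depending on $P$ and $C_0$. Then $\|F_n\|_P\lesssim1$ and $\|\bar V_n\|_P\lesssim\eta^2$. If $A$ is built from at most $P$ copies of $F_n$ and $\bar V_n$ by multiplications and applications of $\Gamma$, then
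\[
A=\sum_Gc_G\,I_{\ell(G)}([G]),\qquad\sum_G|c_G|\sqrt{\ell(G)!}\lesssim1,
\]
with convergence in $\mathbb D^{1,P}$. Each $G$ has a vertex of weight one for each copy of $F_n$ and a vertex of weight two for each copy of $\bar V_n$. A vertex introduced by $\Gamma$ is adjacent to an earlier vertex.
\end{lemma}

\begin{proof}
Assign to a term $cI_q([G])$ the mass $|c|\sqrt{q!}$. The terms of order $q$ in $F_n$ or $\bar V_n$ have total mass $O((C_0\sqrt\ep)^q)$. Symmetrization is an average over permutations of legs. So, by \eqref{eq:prod} and \eqref{eq:coef}, either operation turns two terms of orders $p,q$ into terms whose total mass is at most $2^{p+q+1}$ times the product of their masses.

The graphs whose vertices have orders $q_1,q_2,\dots$ thus have total mass $O(\prod_u(2^PC_0\sqrt\ep)^{q_u})$. For small $\ep$ this is summable, even with the additional factors $C_P^{q_u}$ which hypercontractivity requires for the $\mathbb D^{1,P}$-norm. The moment bounds follow in the same way from Lemma \ref{lem:basic} (i).
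\end{proof}

By conditional normality, for $p\ge3$,
\begin{equation}\label{eq:total}
\kappa_{p,n}=\sum_\pi\kappa(F_n,\dots,F_n,\bar V_n,\dots,\bar V_n).
\end{equation}
Here $\pi$ runs over the partitions of $[p]$ into singletons and pairs, with one $F_n$ for each singleton and one $\bar V_n$ for each pair. By the diagram formula \cite{PT}, a joint cumulant is the sum of the closed connected graphs in the expansion of the corresponding product. Proposition \ref{prop:graph} gives
\begin{equation}\label{eq:crude}
|\kappa_{3,n}|\lesssim\eta^2,\qquad|\kappa_{p,n}|\lesssim\eta^p+n^{-1/2}\quad(4\le p\le Q).
\end{equation}

\begin{proposition}\label{prop:edge}
Uniformly over Borel functions with $|g|\le1$,
\begin{align*}
Eg(S_n^*/\sigma_n)={}&E\Big[g(N)\Big\{1+\frac{\kappa_{3,n}}{6\sigma_n^3}H_3(N)+\frac{\kappa_{4,n}}{24\sigma_n^4}H_4(N)\Big\}\Big]\\
&+O\Big(\kappa_{3,n}^2+\kappa_{4,n}^2+\sum_{p=5}^Q|\kappa_{p,n}|+\eta^J+n^{-1/2}\Big).
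\end{align*}
\end{proposition}

\begin{proof}
We first obtain an expansion with Hermite moments as coefficients, of the form used in \cite{MPS,Man}. Put $\delta_n=\eta^J+n^{-1/2}$ and $\tau^2=\Var F_n$. Let $g$ be either bounded by $1$ or one of $H_0,\dots,H_Q$. Set
\[
u(x,v)=Eg\big((x+v^{1/2}N)/\sigma_n\big),\qquad u(x)=u(x,v_n).
\]
Since $\partial_vu=\frac12\partial_x^2u$, Taylor's formula in $v$ gives
\begin{equation}\label{eq:taylor}
Eg(S_n^*/\sigma_n)=\sum_{i=0}^J\frac1{2^ii!}E[\bar V_n^i\,u^{(2i)}(F_n)]+O(\eta^J).
\end{equation}
Indeed, for bounded $g$ each derivative of $u(x,v)$ is uniformly bounded on $v\ge v_n/2$. So the remainder is $O(|\bar V_n|^{J+1})$ when $|\bar V_n|\le v_n/2$. On the complementary event, $u(F_n,V_n)$ and each Taylor term have this bound separately. For polynomial $g$ the remainder is $\bar V_n^{J+1}$ times a polynomial in $(F_n,\bar V_n)$.

In the graphs of $\Gamma^J(\bar V_n^i)$, $i\ge1$, every component contains a vertex of weight two, and the total weight exceeds $J$. The graphs of $\Gamma^JF_n$ are connected and of weight $J+1$. By Proposition \ref{prop:graph} and Lemma \ref{lem:sum}, both variables are $O(\delta_n)$ in $L^2$. If $\varphi$ is one of the derivatives of $u$ that occur, \eqref{eq:ibp} therefore gives
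\begin{equation}\label{eq:Vi}
E[\bar V_n^i\varphi(F_n)]=\sum_{j<J}E[\Gamma^j(\bar V_n^i)]\,E\varphi^{(j)}(F_n)+O(\delta_n).
\end{equation}

Next let $F_{n,t}=tF_n+\sqrt{1-t^2}\,\tau N$ and $\Phi_t(\varphi)=E\varphi(F_{n,t})$. Then $\partial_t\Phi_t(\varphi)=E[F_n\varphi'(F_{n,t})]-t\tau^2\Phi_t(\varphi'')$. Apply \eqref{eq:ibp} with $A=F_n$. As $E[\Gamma F_n]=\tau^2$, we get
\[
\Phi_t(\varphi)=\Phi_0(\varphi)+\sum_{j=2}^{J-1}E[\Gamma^jF_n]\int_0^tz^j\,\Phi_z(\varphi^{(j+1)})\,dz+O(\delta_n).
\]
The coefficients in this sum are $O(\eta^2)$. Using the identity $J$ times thus expresses $E\varphi(F_n)$, up to $O(\delta_n)$, as a combination of $E\varphi^{(j)}(\tau N)$, $j\le J^2$, with bounded coefficients.

Since $\tau^2+v_n=\sigma_n^2$, we have $Eu^{(j)}(\tau N)=\sigma_n^{-j}E[g(N)H_j(N)]$. Together with \eqref{eq:taylor} and \eqref{eq:Vi}, this yields
\[
Eg(S_n^*/\sigma_n)=\sum_{j=0}^Qa_{j,n}E[g(N)H_j(N)]+O(\delta_n),
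\]
where the $a_{j,n}$ do not depend on $g$. Taking $g=H_j$ shows that $j!\,a_{j,n}=EH_j(S_n^*/\sigma_n)+O(\delta_n)$. Finally, $\sigma_n^jEH_j(S_n^*/\sigma_n)$ is the sum of $\prod_{\mathsf b\in\pi}\kappa_{|\mathsf b|,n}$ over the partitions $\pi$ of $[j]$ whose blocks have size at least three. The cumulants are bounded by \eqref{eq:crude}, and the assertion follows.
\end{proof}

\subsection{The order of the cumulants}\label{sec:cum}

By \eqref{eq:merge}, two tightly joined vertices of weight one behave like a vertex of weight two. The two kinds of terms may cancel, so we collect them in one functional. Put
\[
\theta_{a,b}(i)=\omega_{a,b}(i)+\sum_{r\ge r_0}\lambda_{a,b,r}\,\rho_Y(i)^r
\]
and define $B_n$ and its symmetric kernels $B_{n,j}$ by
\[
B_n=\sum_i\sum_{a+b\ge1}\theta_{a,b}(i)\,\ep^{(a+b)/2}I_{a+b}(t_{a,b,i})=\sum_{j\ge1}I_j(B_{n,j}).
\]
Thus $B_n$ is the sum of $\bar V_n$ and the nonconstant terms with $r\ge r_0$ in the product formula for $F_n^2$. In particular $B_{n,1}$ is the first-order kernel of $F_n^2+\bar V_n$. By \eqref{eq:coef},
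\begin{equation}\label{eq:lam}
|\lambda_{a,b,r}|\lesssim\frac{2^{a+b+r}}{\sqrt{(a+b)!}},\qquad\text{hence}\quad
\sum_i\sum_{a+b=j}|\theta_{a,b}(i)|\lesssim\frac{C_0^j}{\sqrt{j!}}.
\end{equation}
The following lemma, proved in Section \ref{sec:tech2}, explains the role of the rank $\nu$.

\begin{lemma}\label{lem:B}
(i) $\|B_{n,1}\|^2=A_1^2m_n+o(b_n)+O(n^{-1})$.

(ii) Under Assumption \ref{ass:2}, $\sqrt{j!}\,\|B_{n,j}\|\lesssim(C_0\sqrt\ep)^jn^{-\gamma/2}$ uniformly in $j$. If $\nu\alpha<1/2$, then $\Var B_n\asymp n^{-\nu\alpha}$.
\end{lemma}

\subsubsection*{The fourth cumulant for a general covariance}

\begin{lemma}\label{lem:four}
$\kappa_{4,n}=c_d^4K_n+3\|B_{n,1}\|^2+O\big(n^{-1/2}+(K_n+b_n')^{3/4}b_n'^{1/4}\big)$.
\end{lemma}

\begin{proof}
By \eqref{eq:total}, $\kappa_{4,n}=\kappa_4(F_n)+6\kappa(F_n,F_n,\bar V_n)+3\Var\bar V_n$. Consider a closed connected graph of weight four. If it cannot be divided into two cores, it is of type (a) or (b) in the proof of Proposition \ref{prop:graph}, with all leaves absorbed. Its value is then $O(n^{-1/2})$.

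If it can be divided into two cores joined by exactly one edge, this division is unique. Four copies of $F_n$ can be paired in three ways, so these graphs add up to $3\|B_{n,1}\|^2$.

The remaining graphs consist of two cores joined by at least two edges. By Lemma \ref{lem:basic} (iv) they belong to the error term, unless all four vertices carry $h_d$. Conversely, every connected closed graph with four copies of $h_d$ is in this last class: it cannot be a star, and each core has an even number of free legs. These graphs add up to $c_d^4\kappa_4(I_d(\Pi^{\otimes d}h^X))$.

It remains to remove the projection. Let $L_r:\bbR^n\to\calh^{\otimes r}$ send the $k$-th basis vector to $x_k^{\otimes r}$. As an operator, $h^X=n^{-1/2}L_{d-r}L_r^*$. The fourth power of the Schatten $4$-norm of $L_r$ is $\sum_{k,l}\rho(k-l)^{2r}\le n^2b_n'$. The operator $(1-\Pi^{\otimes r})L_r$ has the banded Gram matrix $((\rho^r-\rho_Y^r)(k-l))_{k,l}$, so its operator norm is bounded. Hence $|h^X-\Pi^{\otimes d}h^X|_r\lesssim b_n'^{1/4}$. By \eqref{eq:k4}, the two fourth cumulants differ by $O(K_n^{3/4}b_n'^{1/4})$.
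\end{proof}

\subsubsection*{The cumulants for power decay}

\begin{lemma}\label{lem:three}
Under Assumption \ref{ass:2}, $\kappa_{3,n}=\hat O(n^{-\gamma_3}+n^{-1/2})$. If $\gamma_3<1/2$, then $|\kappa_{3,n}|\asymp n^{-\gamma_3}$.
\end{lemma}

\begin{proof}
A closed graph of weight three with a vertex of weight two, or with a tightly joined pair, is $O(n^{-1/2})$ by \eqref{eq:merge} and Lemma \ref{lem:basic} (iii). In any other graph the three degrees have an even sum, so one of them is even. Hence, if the coefficient of the graph is nonzero, $\mathsf E\ge d+d'/2$, with equality only for the degrees $(d,d,d')$. Now \eqref{eq:light} gives the first assertion. It also shows that the graphs with other degrees contribute $\hat O(n^{-\gamma_3-\alpha}+n^{-1/2})$.

Let $\gamma_3<1/2$. Then $\alpha d'/2<2-\alpha d<1$, so $0<d-d'/2\le d'/2<1/\alpha$. The graphs with degrees $(d,d,d')$ contribute a fixed positive multiple of
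\[
c_d^2c_{d'}\,n^{-3/2}\sum_{k\in[n]^3}\varrho_{12}^{\,d-d'/2}\varrho_{13}^{\,d'/2}\varrho_{23}^{\,d'/2}.
\]
This is $O(n^{-\gamma_3})$ by Proposition \ref{prop:exp}. The terms in which two indices are within distance $R$ contribute $O(n^{-1/2})$, by H\"older's inequality in the third index. Every other summand is at least $cn^{-\alpha(d+d'/2)}$, which gives the lower bound.
\end{proof}

\begin{lemma}\label{lem:high}
Under Assumption \ref{ass:2}, put $\zeta_n=n^{-\beta}+n^{-1/4}$. Then
\[
\kappa_{4,n}=3\Var B_n+\hat O(n^{-\gamma/2}\zeta_n).
\]
Moreover, there is $c>0$ such that
\[
\kappa_{p,n}=\hat O(n^{-\gamma-c}+n^{-\gamma/2-1/4})\qquad(5\le p\le Q).
\]
\end{lemma}

\begin{proof}
Expand \eqref{eq:total} into graphs. Discard those in which a vertex of weight one sends at least $r_0$ edges to a vertex of weight two, or to a tightly joined pair of other vertices of weight one. By \eqref{eq:merge} and Lemmas \ref{lem:basic} (iii) and \ref{lem:sum}, they contribute $O(n^{-1/2})$.

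In the remaining graphs the tightly joined pairs of weight-one vertices are disjoint, and each has an outgoing edge. Merge each such pair by \eqref{eq:merge}, and regard it as a pair of the partition of $[p]$. The number of ways of joining its two vertices by $r$ edges is the coefficient in \eqref{eq:prod}. We thus obtain the right side of \eqref{eq:total} with $B_n$ in place of $\bar V_n$, restricted to the graphs in which no vertex of weight one is tightly joined to any vertex.

This restriction depends only on the edge multiplicities. We may therefore sum over the tensors of order $j$ at each vertex of weight two, which then carries $B_{n,j}$. By Lemma \ref{lem:B} (ii), the summation in Lemma \ref{lem:sum} still applies, with a tensor of norm $O(n^{-\gamma/2})$ at each such vertex. Let $u$ be the number of these vertices.
\begin{itemize}
\item If $u=0$, the value is $\hat O(n^{-p\beta/2}+n^{-1/2})$ by \eqref{eq:light}.
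\item If $u=1$, remove the vertex of weight two. The squared norm of the rest is the value of the closed graph obtained by joining its free legs to those of a second copy. That graph has $2(p-2)$ vertices. None are tightly joined, because each vertex had fewer than $r_0$ free legs. By \eqref{eq:light}, the original value is $\hat O(n^{-\gamma/2}(n^{-(p-2)\beta/2}+n^{-1/4}))$.
\item If $u=2$ and $p=4$, the graphs add up to $3\Var B_n$.
\item If $u=2$ and $p\ge5$, some vertex of weight one is adjacent to a vertex of weight two, along fewer than $r_0\le d$ edges. By Lemma \ref{lem:basic} (ii), the value is $O(\eta n^{-\gamma})$.
\item If $u\ge3$, the value is $O(n^{-3\gamma/2})$.
\end{itemize}
The assertions follow from \eqref{eq:eta} and $0<\gamma\le\min\{2\beta,1/2\}$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3}}\label{sec:proof}

By Lemma \ref{lem:cond}, the expansion in Proposition \ref{prop:edge} holds for $Eg(Z_n)$, uniformly in $g\in\cale$. Also,
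\begin{equation}\label{eq:norm}
\sup_{g\in\cale}\big|E[g(N)\{xH_3(N)+yH_4(N)\}]\big|\asymp|x|+|y|,
\end{equation}
since the left side is a norm on $\bbR^2$.

\begin{proof}[Proof of Theorem \ref{thm:1}]
Take $J=5$. By Lemma \ref{lem:cond} and \eqref{eq:crude}, $r_n\to0$, and the remainder in Proposition \ref{prop:edge} is $o(r_n)+O(n^{-1/2})$. Since $b_n'=o(\eta^4)$, Lemmas \ref{lem:B} (i) and \ref{lem:four} give
\[
\kappa_{4,n}=c_d^4K_n+3A_1^2m_n+o(r_n)+O(n^{-1/2}).
\]
Together with $\kappa_{3,n}=ES_n^3+O(n^{-1/2})$, this proves the expansion. If $\rho\ge0$, then $m_n\le b_n$ and $n^2b_n\le\Var(X_1+\dots+X_{2n})\le4n^2m_n$. The last assertion now follows from \eqref{eq:norm} and $K_n\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The sequence $\eta_n$ does not depend on $\ep$. By \eqref{eq:eta} we can first choose $J$ with $\eta^J=O(n^{-1/2})$, and then $P$ and $\ep$. Lemmas \ref{lem:B}, \ref{lem:three} and \ref{lem:high} show that $\kappa_{p,n}=\hat O(n^{-\gamma})$ for $3\le p\le Q$. This gives the upper bound.

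Let $\gamma<1/2$. By Lemma \ref{lem:high}, the remainder in Proposition \ref{prop:edge} is $o(n^{-\gamma})$. In view of \eqref{eq:norm}, it suffices to prove $|\kappa_{3,n}|+|\kappa_{4,n}|\asymp n^{-\gamma}$. Lemma \ref{lem:three} gives $|\kappa_{3,n}|\lesssim n^{-\gamma}$, with a matching lower bound if $\gamma=\gamma_3$.

If $\gamma<2\beta$, then $\gamma=\min\{\gamma_3,\nu\alpha\}$ and $\kappa_{4,n}=3\Var B_n+o(n^{-\gamma})$. By Lemma \ref{lem:B} (ii) this is $O(n^{-\gamma})$, with a matching lower bound if $\gamma=\nu\alpha$.

If $\gamma=2\beta<2\alpha$, then $d-1<1/\alpha$. Formula \eqref{eq:k4} and Proposition \ref{prop:exp} give $K_n\lesssim n^{-2\beta}$. The reverse bound holds because $\rho(k)\ge cn^{-\alpha}$ for $|k|<n$. Moreover $b_n'=o(n^{-2\beta})$ and $\|B_{n,1}\|^2\lesssim n^{-\gamma}$. Hence $\kappa_{4,n}\asymp n^{-\gamma}$ by Lemma \ref{lem:four}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
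In the nonsingular case the two proofs above apply unchanged, by the last assertion of Lemma \ref{lem:cond}. In the other case $\sum_{k\le n}f(N_k)$ is concentrated on a Lebesgue null set. Since $(X_1,\dots,X_n)$ has a density, $\sum_{k\le n}f(X_k)$ is concentrated on the same set.
\end{proof}

\section{Technical lemmas}\label{sec:tech}

\subsection{Lemmas related to the mixed normal approximation}\label{sec:tech1}

\begin{proof}[Proof of Lemma \ref{lem:V}]
Given $Y$, the variables $f(X_k)$ are $R$-dependent. So $V_n$ is $n^{-1}$ times the sum of $\Cov(f(X_k),f(X_{k+i})|Y)$ over $|i|\le R$ and $k,k+i\in[n]$. By stationarity it suffices to expand the term with $k=0$.

The variable $f(X_0)f(X_i)$ is in $L^{3/2}$. By hypercontractivity and duality, its projection on the $j$-th chaos has $L^2$-norm at most $2^{j/2}\|f(N)\|_3^2$. Write this projection as
\[
\sum_{a+b=j}\psi_{a,b}(i)\,I_j(x_0^{\otimes a}\otimes x_i^{\otimes b}),
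\]
using only $b=0$ if $i=0$. For $i\ne0$, the Gram matrix of the $2^j$ tensor products of $x_0$ and $x_i$ has eigenvalues at least $(1-\rho_*)^j$. In both cases
\[
\sum_{a+b=j}|\psi_{a,b}(i)|\lesssim2^j(1-\rho_*)^{-j/2}/\sqrt{j!}.
\]

Conditioning on $Y$ replaces each $x_k$ by $y_k$. For small $\ep$ the resulting series converges in $L^2$. It equals $E[f(X_0)f(X_i)|Y]$, since the two have the same chaos projections. Subtracting $E[f(X_0)|Y]\,E[f(X_i)|Y]$, expanded by \eqref{eq:prod}, gives the stated formula with
\[
\omega_{a,b}(i)=\psi_{a,b}(i)-\sum_{r\ge0}\lambda_{a,b,r}\,\rho_Y(i)^r\qquad(|i|\le R).
\]
The bound on $\omega$ follows from the first estimate in \eqref{eq:lam} and $|\rho_Y|\le1/4$.

For $|i|>R$, \eqref{eq:mass} is just \eqref{eq:A}. For $|i|\le R$, choose $z\in\calh$ with $\langle z,x_0\rangle=\langle z,x_i\rangle=1$. By the Cameron--Martin formula, the coefficient of $\mu^j$ in $E[f(X_0+\mu)f(X_i+\mu)]$ is
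\[
\frac1{j!}E[f(X_0)f(X_i)I_j(z^{\otimes j})]=\sum_{a+b=j}\psi_{a,b}(i).
\]
The coefficient of $\mu^j$ in $(Ef(N+\mu))^2$ is $\sum_{a+b=j}c_ac_b=\sum_{a+b=j}\lambda_{a,b,0}$. Their difference is $A_j(i)$, which proves \eqref{eq:mass}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cond}]
Write $M_n=\sum_{k\in[n]}\chi_k$ with $\chi_k=n^{-1/2}(f(X_k)-E[f(X_k)|Y])$, so that $\|\chi_k\|_3\lesssim n^{-1/2}$. Given $Y$, these variables are centered and $R$-dependent. Hence only $O(n)$ triples contribute to $EM_n^3$, and $ES_n^3-\kappa_{3,n}=EM_n^3=O(n^{-1/2})$.

Let $\Omega_n=\{V_n\ge v_n/2\}$. By Lemma \ref{lem:sum} its complement has probability $O(\eta^J)$. We use the theorem of Chen and Shao \cite[Theorem 2.6]{CS}: if a sum of centered $R$-dependent variables has variance one, its Kolmogorov distance to $N$ is at most $75(10R+1)^2$ times the sum of their absolute third moments. Apply this conditionally on $Y$, on $\Omega_n$, and take expectations. This proves the bound for half-lines.

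For Borel sets we combine Stein's method with conditional smoothing, as in \cite{Rol}. The nonsingularity condition is that of Prokhorov's theorem for independent summands \cite{Pro}. Since $\inf s_U>0$, we may write $U=U'+\xi$, where $\xi$ is a nondegenerate i.i.d.\ Gaussian sequence independent of $(Y,U')$. Put $X'=Y+U'$.

\emph{Step 1.} Let $(z_k)_{k\in I}$, $I\subset[n]$, be numbers of which at least $n/3$ lie in $[-2,2]$, and let $T=n^{-1/2}\sum_{k\in I}f(z_k+\xi_k)$. We claim that
\begin{equation}\label{eq:shift}
d_{\rm TV}(T+x,T)\lesssim|x|+n^{-1}\qquad(x\in\bbR).
\end{equation}
Let $j$ be as in Theorem \ref{thm:3}. For some cube in $\bbR^j$, the image of Lebesgue measure on the cube under $(u_i)\mapsto\sum f(u_i)$ dominates a nonzero measure with bounded density. The convolution square of that measure has a continuous density, so it dominates a multiple of a uniform law on an interval. Thus, for any block of $2j$ indices with $|z_k|\le2$, the law of the sum of $f(z_k+\xi_k)$ over the block is a mixture which gives a fixed positive weight to this uniform law.

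Form $\lfloor n/(6j)\rfloor$ such blocks. Outside an event of probability $O(n^{-1})$, at least $cn$ of them use the uniform component. The sum of these uniform variables has a unimodal density bounded by $Cn^{-1/2}$. A shift by $x\sqrt n$ changes its law by $O(|x|)$ in total variation, which proves \eqref{eq:shift}.

Let $\Omega_n'=\{n^{-1}\sum_{k\in[n]}X_k'^2>2\}$. The average has mean at most $1$ and variance $O(b_n')$. By hypercontractivity in the second chaos, $\Omega_n'$ has probability $O(\eta^{3J})$. Outside $\Omega_n'$, at least $n/2$ of the $X_k'$ lie in $[-2,2]$.

\emph{Step 2.} Let $g$ be a Borel indicator, and write $E_Y=E[\,\cdot\,|Y]$. On $\Omega_n$, let $\varphi$ be the bounded solution of the Stein equation
\[
V_n\varphi'(x)-x\varphi(x)=g(F_n+x)-E_Yg(S_n^*).
\]
It depends on $Y$ and satisfies $|\varphi'|\le4/V_n\lesssim1$; see \cite[Chapter 3]{NP12}. Let $D_k$ and $D_k'$ be the sums of $\chi_l$ over $l\in[n]$ with $|l-k|\le R$ and $|l-k|\le2R$, respectively. Given $Y$, the variable $\chi_k$ is independent of $M_n-D_k$, and $\chi_kD_k$ is independent of $M_n-D_k'$. Also $V_n=\sum_kE_Y[\chi_kD_k]$. Hence
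\begin{align*}
E_Yg(S_n^*)-E_Yg(S_n)
={}&\sum_kE_Y\Big[\chi_kD_k\int_0^1\{\varphi'(M_n-tD_k)-\varphi'(M_n-D_k')\}\,dt\Big]\\
&+\sum_kE_Y[\chi_kD_k]\,E_Y[\varphi'(M_n-D_k')-\varphi'(M_n)].
\end{align*}
In the $k$-th terms, condition further on $U'$ and on $(\xi_l)_{|l-k|\le2R}$. This fixes $\chi_k$, $D_k$ and $D_k'$. Outside $\Omega_n'$, \eqref{eq:shift} applies to $M_n-D_k'$ for large $n$. So each difference of values of $\varphi'$ has conditional expectation $O(|D_k|+|D_k'|+n^{-1}+1_{\Omega_n'})$. This bound has $L^3$-norm $O(n^{-1/2}+\eta^J)$, while $\|\chi_kD_k\|_{3/2}\lesssim n^{-1}$. H\"older's inequality and summation over $k$ complete the proof.
\end{proof}

\subsection{Lemma related to the kernels of $B_n$}\label{sec:tech2}

\begin{proof}[Proof of Lemma \ref{lem:B}]
We replace $t_{a,b,i}$ by $t_{a,b,0}$, as one subtracts the local part of a subdiagram in renormalization. For $a+b=j$, put
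\[
w_j=\ep^{j/2}t_{a,b,0}=n^{-1}\sum_{k\in[n]}y_k^{\otimes j},\qquad\text{so that}\quad
\|w_j\|^2=n^{-2}\sum_{k,l\in[n]}\rho(k-l)^j+O(n^{-1}).
\]

(i) For $a+b=1$, only $r\ge d$ contributes in \eqref{eq:mass}. So the absolutely summable coefficients $\theta_{1,0}(i)$ and $\theta_{0,1}(i)$ add up to $A_1$. The norm $\|t_{a,b,i}-t_{a,b,0}\|$ is $O(b_n^{1/2})$ uniformly in $i$. For fixed $i$ it is at most $|i|/n=o(b_n^{1/2})$, since $b_n\ge1/n$. Dominated convergence gives $\|B_{n,1}-A_1w_1\|=o(b_n^{1/2})$, and (i) follows.

(ii) Put $\gamma_0=\min\{2\beta,1/2\}$. If $j\alpha\ge\gamma_0$, Lemma \ref{lem:basic} (i) gives $\|t_{a,b,i}\|\lesssim n^{-\gamma_0/2}$, uniformly in $j$ because $|\varrho|\le1$. By \eqref{eq:lam},
\begin{equation}\label{eq:bigj}
\sqrt{j!}\,\|B_{n,j}\|\lesssim(C_0\sqrt\ep)^jn^{-\gamma_0/2}\qquad(j\alpha\ge\gamma_0).
\end{equation}

Now let $j$ be one of the finitely many integers with $j\alpha<\gamma_0$, and let $a+b=j$. If $\lambda_{a,b,r}\ne0$, then $r\ge d-j/2>1/\alpha$, so $r\ge r_0$. Therefore, by \eqref{eq:mass},
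\begin{equation}\label{eq:theta}
\sum_i\sum_{a+b=j}\theta_{a,b}(i)=A_j,\qquad|\theta_{a,b}(i)|\lesssim\jb i^{-1-\beta+j\alpha/2}.
\end{equation}
We claim that
\begin{equation}\label{eq:diff}
\|t_{a,b,i}-t_{a,b,0}\|^2\lesssim n^{-1}(|i|\wedge n)^{1-j\alpha}.
\end{equation}
For $|i|\ge n$ we have $t_{a,b,i}=0$, and Lemma \ref{lem:basic} (i) applies. Let $0<|i|<n$. Extending the sum in $t_{a,b,i}$ to all $k\in[n]$ adds a tensor of squared norm $O(n^{-2}|i|^{2-j\alpha})$. After this extension, the squared norm of the difference is at most
\[
n^{-1}\sum_{|u|<n}|\varrho(u)|^a\,\big|\varrho(u+i)^b-2\varrho(u)^b+\varrho(u-i)^b\big|.
\]
By H\"older's inequality, the terms with $|u|\le2|i|$ sum to $O(|i|^{1-j\alpha})$. For $|u|>2|i|$, the summand is $O(|i||u|^{-1-j\alpha})$ by Assumption \ref{ass:2}, and these terms also sum to $O(|i|^{1-j\alpha})$. This proves \eqref{eq:diff}.

Since $j\alpha/2<\beta$, \eqref{eq:theta} and \eqref{eq:diff} give
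\[
\|B_{n,j}-A_jw_j\|\lesssim n^{-1/2}\sum_{i=1}^ni^{-1/2-\beta}+n^{-j\alpha/2}\sum_{i>n}i^{-1-\beta+j\alpha/2}\lesssim n^{-\gamma_0/2}.
\]
Here $\|w_j\|^2\asymp n^{-j\alpha}$, and $A_j=0$ for $j<\nu$. As $\gamma\le\min\{\gamma_0,\nu\alpha\}$, this estimate and \eqref{eq:bigj} prove the bound on $\|B_{n,j}\|$. If $\nu\alpha<1/2$, then $\nu\alpha<\gamma_0$ by the definition of $\nu$. The term $j=\nu$ then dominates $\Var B_n=\sum_jj!\|B_{n,j}\|^2$, and it is of order $n^{-\nu\alpha}$.
\end{proof}

\begin{thebibliography}{BBNP12}

\bibitem[ADP23]{ADP} J.~Angst, F.~Dalmao and G.~Poly. A total variation version of Breuer--Major central limit theorem under $\mathbb D^{1,2}$ assumption. arXiv:2309.06265.

\bibitem[BS13]{BS} J.-M.~Bardet and D.~Surgailis. Moment bounds and central limit theorems for Gaussian subordinated arrays. \emph{J. Multivariate Anal.} 114 (2013).

\bibitem[BBNP12]{BBNP} H.~Bierm\'e, A.~Bonami, I.~Nourdin and G.~Peccati. Optimal Berry--Esseen rates on the Wiener space: the barrier of third and fourth cumulants. \emph{ALEA} 9 (2012).

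\bibitem[BM83]{BM} P.~Breuer and P.~Major. Central limit theorems for non-linear functionals of Gaussian fields. \emph{J. Multivariate Anal.} 13 (1983).

\bibitem[BGM04]{BGM} D.~Brydges, G.~Guadagni and P.~K.~Mitter. Finite range decomposition of Gaussian processes. \emph{J. Stat. Phys.} 115 (2004).

\bibitem[CS04]{CS} L.~H.~Y.~Chen and Q.-M.~Shao. Normal approximation under local dependence. \emph{Ann. Probab.} 32 (2004).

\bibitem[KN19]{KN} S.~Kuzgun and D.~Nualart. Rate of convergence in the Breuer--Major theorem via chaos expansions. arXiv:1905.04324.

\bibitem[Man26]{Man} P.~Mansanarez. Edgeworth expansion on sums of Wiener chaos. arXiv:2611.19528.

\bibitem[MPS25]{MPS} P.~Mansanarez, G.~Poly and Y.~Swan. Edgeworth expansion on Wiener chaos. Preprint, 2025.

\bibitem[NNP19]{NNP} I.~Nourdin, D.~Nualart and G.~Peccati. The Breuer--Major theorem in total variation: improved rates under minimal regularity. arXiv:1907.05230.

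\bibitem[NP10]{NP10} I.~Nourdin and G.~Peccati. Cumulants on the Wiener space. \emph{J. Funct. Anal.} 258 (2010).

\bibitem[NP12]{NP12} I.~Nourdin and G.~Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.

\bibitem[NP15]{NP15} I.~Nourdin and G.~Peccati. The optimal fourth moment theorem. \emph{Proc. Amer. Math. Soc.} 143 (2015).

\bibitem[NPP11]{NPP} I.~Nourdin, G.~Peccati and M.~Podolskij. Quantitative Breuer--Major theorems. \emph{Stochastic Process. Appl.} 121 (2011).

\bibitem[NPY19]{NPY} I.~Nourdin, G.~Peccati and X.~Yang. Berry--Esseen bounds in the Breuer--Major CLT and Gebelein's inequality. \emph{Electron. Commun. Probab.} 24 (2019), no.~34.

\bibitem[NY19]{NY} D.~Nualart and N.~Yoshida. Asymptotic expansion of Skorohod integrals. \emph{Electron. J. Probab.} 24 (2019).

\bibitem[NZ18]{NZ} D.~Nualart and H.~Zhou. Total variation estimates in the Breuer--Major theorem. arXiv:1807.09707.

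\bibitem[PT11]{PT} G.~Peccati and M.~S.~Taqqu. \emph{Wiener Chaos: Moments, Cumulants and Diagrams}. Springer, 2011.

\bibitem[Pro52]{Pro} Yu.~V.~Prokhorov. A local theorem for densities. \emph{Dokl. Akad. Nauk SSSR} 83 (1952).

\bibitem[R\"ol08]{Rol} A.~R\"ollin. Symmetric and centered binomial approximation of sums of locally dependent random variables. \emph{Electron. J. Probab.} 13 (2008).

\bibitem[Wei60]{Wei} S.~Weinberg. High-energy behavior in quantum field theory. \emph{Phys. Rev.} 118 (1960).

\bibitem[Yam24]{Yam} H.~Yamagishi. Asymptotic expansion of the weighted power variation with second order differences of a stochastic differential equation driven by fBm. arXiv preprint, July 2024.

\bibitem[YY23]{YY} H.~Yamagishi and N.~Yoshida. Order estimate of functionals related to fractional Brownian motion. \emph{Stochastic Process. Appl.} 161 (2023).

\end{thebibliography}

\end{document}
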